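\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{co}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\M}[1]{\mathbf{#1}}
\newcommand{\Sig}{\bm{\Sigma}}
\newcommand{\T}{\top}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\sk}{\tilde{k}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\cg}{c_{\mathrm{gap}}}
\newcommand{\twoinf}{2,\infty}
\newcommand{\ui}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1
  \vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\begin{document}

\title{\textbf{A Short Proof of the Row-wise and Entrywise\\
Perturbation Bounds for Randomized SVD}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

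\begin{abstract}
Randomized singular value decomposition (RSVD) approximates the $k$
leading singular vectors of a matrix by those of a Gaussian sketch of
one of its powers. Zhang and Tang bounded the resulting error in
$\ell_2$, $\ell_{\twoinf}$ and entrywise norms, for an arbitrary input
matrix. We give a short proof of their bounds, with smaller constants
in the last two. The proof rotates the sketch so that all but $k$ of
its columns are orthogonal to the target subspace. In these
coordinates the eigenvector equation bounds the error along any fixed
direction in terms of a single Gaussian vector, and the
$\ell_{\twoinf}$ and entrywise bounds correspond to two choices of
direction. No subspace perturbation theorem is used. The only
probabilistic tools are the classical bounds for the extreme singular
values of a Gaussian matrix and the tail of a scalar normal variable.
We also extend the bounds to sub-Gaussian sketches.
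\end{abstract}

\section{Introduction}

Many procedures in statistics, among them spectral clustering, matrix
completion and principal component analysis, start from the leading
singular vectors $\M U$ of a data matrix $\M M$. When $\M M$ is large,
$\M U$ is often replaced by the approximation $\M U_g$ that randomized
SVD (RSVD) returns after $g$ power iterations \citep{hmt}. The
accuracy of $\M U_g$ in unitarily invariant norms has been studied in
detail; see e.g., \citet{saibaba} and \citet{dmn}. Such norms are,
however, too coarse for questions about a single vertex of a graph or
a single entry of a matrix.

\citet{zt} supplied the finer estimates. Their main result, Theorem~2
of that paper, bounds the $\ell_{\twoinf}$ distance between $\M U_g$
and $\M U$ and the largest entry of
$(\M U_g\M U_g^\T-\M U\M U^\T)\M M$, with no structural assumption on
$\M M$. Their Theorem~1 is the companion $\sin\Theta$ bound. The proof
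compares both the left and the right singular vectors of the sketch
with those of its rank-$k$ signal part. It uses two Procrustes
alignments, Wedin's theorem, the perturbation theorem of \citet{cz},
and Bernstein's inequality for products of Gaussian variables. A
second expansion is then needed for the entrywise bound.

In this paper we prove both theorems without comparing two SVDs. We
multiply the sketch on the right by an orthogonal matrix that makes it
block triangular. This changes neither $\M U_g$ nor the law of the
part of the sketch orthogonal to $\M U$. One elementary inequality
(Lemma~\ref{lm:det}) and a union bound over normal variables then give
all of the results. The same inequality applies to sub-Gaussian
sketches, a case that \citet{zt} left open. Section~\ref{sec:thm}
states the results and discusses earlier work, and
Section~\ref{sec:proofs} contains the proofs.

\subsection{Notation}

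We follow \citet{zt} but omit their hats and superscripts $(k)$, since
only one input matrix and one rank appear here. We write
$\OO_{m\times k}$ for the $m\times k$ matrices with orthonormal
columns, $\OO_k=\OO_{k\times k}$, and $\bm e_i$ for the standard basis
vectors. For a matrix $\M B$, we denote by $\sigma_i(\M B)$ its $i$th
largest singular value, by $\|\M B\|$ its spectral norm, by
$\|\M B\|_{\twoinf}$ the largest Euclidean norm of a row, and by
$\|\M B\|_{\max}$ the largest modulus of an entry. The symbol
$\ui{\cdot}$ stands for a unitarily invariant norm, with matrices of
different sizes padded by zeros, and $\preceq$ is the positive
semidefinite order. For $\M U_1,\M U_2\in\OO_{m\times k}$ let
\[
d_2(\M U_1,\M U_2)=\min_{\M Q\in\OO_k}\|\M U_1-\M U_2\M Q\|,\qquad
d_{\twoinf}(\M U_1,\M U_2)=\min_{\M Q\in\OO_k}\|\M U_1-\M U_2\M Q\|_{\twoinf}.
\]
The diagonal matrix $\sin\Theta(\M U_1,\M U_2)$ lists the singular
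values of $(\M I-\M U_1\M U_1^\T)\M U_2$. These are the numbers
$\{1-\sigma_i^2(\M U_1^\T\M U_2)\}^{1/2}$, so the order of the two
arguments does not matter.

\subsection{Randomized SVD}\label{sec:rsvd}

Fix $\M M\in\RR^{m\times n}$, a rank $k\le\min\{m,n\}$, a sketching
dimension $\sk\ge k$ and an integer $g\ge1$. Put
\[
(\M N,\tg)=\begin{cases}
(\M M^g,\ g) & \text{if $\M M$ is symmetric},\\
(\M M(\M M^\T\M M)^g,\ 2g+1) & \text{otherwise}.
\end{cases}
\]
RSVD draws an $n\times\sk$ matrix $\M G$ with iid $\mathcal N(0,1)$
entries, forms the sketch $\M Y=\M N\M G$, and returns a matrix
$\M U_g\in\OO_{m\times k}$ of $k$ leading left singular vectors of
$\M Y$. The only property of $\M N$ that we use is
$\M N\M N^\T=(\M M\M M^\T)^{\tg}$, which holds in both cases.

\section{Theoretical results}\label{sec:thm}

Let $\sigma_i=\sigma_i(\M M)$, with $\sigma_i=0$ for $i>\min\{m,n\}$,
and fix an SVD
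\[
\M M=\M U\Sig\M V^\T+\M U_\perp\Sig_\perp\M V_\perp^\T,\qquad
\Sig=\mathrm{diag}(\sigma_1,\dots,\sigma_k).
\]
We assume $\sigma_k>0$, so that $\zeta=\sigma_{k+1}/\sigma_k$ is
defined. The value $\zeta=1$ is allowed.

\begin{theorem}\label{thm:l2}
Let $\cg,\vartheta\in(0,1)$ and suppose that
\begin{equation}\label{eq:sk}
n\ge\sk\ge(1-\cg)^{-2}\bigl\{k^{1/2}+(2\log\vartheta^{-1})^{1/2}\bigr\}^2.
\end{equation}
Then for every $g\ge1$, with probability at least $1-\vartheta-e^{-n/2}$,
\[
\ui{\sin\Theta(\M U_g,\M U)}\le
\frac{3n^{1/2}\,\ui{\Sig_\perp^{\tg}}}{\cg\sk^{1/2}\sigma_k^{\tg}},
\qquad
d_2(\M U_g,\M U)\le\sqrt2\,\|\sin\Theta(\M U_g,\M U)\|
\le\frac{3\sqrt2\,n^{1/2}\zeta^{\tg}}{\cg\sk^{1/2}}.
\]
\end{theorem}

\begin{theorem}\label{thm:main}
Assume Eq.~\eqref{eq:sk} and let $\delta,\gamma\in(0,1)$. For $u\ge0$ put
\begin{equation}\label{eq:r}
r(u,\delta)=
\frac{\sqrt2\,(k\log\delta^{-1})^{1/2}\zeta^{\tg}}{\cg\sk^{1/2}}
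+\frac{9n\,u\,\zeta^{2\tg}}{\cg^2\sk}
+\frac{9\sqrt2\,n(\log\delta^{-1})^{1/2}\zeta^{3\tg}}{\cg^3\sk},
\end{equation}
and set $r_{\twoinf}=r(\|\M U\|_{\twoinf},\delta)$ and
$\tilde r_{\twoinf}=r(\|\M V\|_{\twoinf},\gamma)$. Then for every $g\ge1$,
\begin{equation}\label{eq:row}
d_{\twoinf}(\M U_g,\M U)\le r_{\twoinf}
\end{equation}
with probability at least $1-2m\sk\delta-\vartheta-e^{-n/2}$, and
\begin{equation}\label{eq:max}
\|(\M U_g\M U_g^\T-\M U\M U^\T)\M M\|_{\max}\le
\sigma_1\bigl(r_{\twoinf}\tilde r_{\twoinf}
+\|\M U\|_{\twoinf}\tilde r_{\twoinf}
+\|\M V\|_{\twoinf}r_{\twoinf}\bigr)
\end{equation}
with probability at least $1-2\sk(m\delta+n\gamma)-\vartheta-e^{-n/2}$.
\end{theorem}

\begin{remark}[Relation to the original statements]
These results contain Theorems~1 and~2 of \citet{zt}. Expanding the
square in Eq.~\eqref{eq:sk} gives their condition on $\sk$. Their
$r_{\twoinf}$ and $\tilde r_{\twoinf}$ have the form of
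Eq.~\eqref{eq:r}, with the larger coefficients $\sqrt{128}\,e/\cg$,
$18$ and $36$ in place of $\sqrt2$, $9$ and $9\sqrt2$. In their
failure probabilities, every term other than $\vartheta$ is twice
ours. Their additional conditions $\sk\ge2\log\delta^{-1}$ and
$\sk\ge2\log\gamma^{-1}$ are not needed.
\end{remark}

\begin{remark}[The idea of the proof]
Each column of $\M U_g$ is a linear combination of the $\sk$ columns
of the sketch. A row-wise bound that treats all of these columns alike
gives $\sk$ instead of $k$ in the numerator of the first term in
Eq.~\eqref{eq:r}. We must therefore show that only $k$ columns matter
to first order. The coefficients of a column are its inner products
with the columns of $\M U_g$, divided by the squared singular values
of the sketch. After the rotation, the last $\sk-k$ columns are
orthogonal to $\M U$. They are thus both short and nearly orthogonal
to $\M U_g$, and their coefficients are of second order.
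\end{remark}

\subsection{Sub-Gaussian sketching matrices}

Remark~5 of \citet{zt} raises the question of non-Gaussian $\M G$. The
following by-product covers, for example, Rademacher and standardized
uniform entries. It plays no part in the proofs of the two theorems.

\begin{co}\label{co:sub}
Suppose instead that the columns of $\M G$ are independent, with mean
zero, identity covariance and sub-Gaussian norm at most $\kappa$.
There is a constant $C$, depending only on $\kappa$, with the
following property. If $\delta\in(0,1/2)$ and
$n\ge\sk\ge C(k+\log\delta^{-1})$, then with probability at least
$1-2(m+n+1)\delta-2e^{-n}$, Eq.~\eqref{eq:row} and Eq.~\eqref{eq:max}
hold with $\cg=1/2$, $\gamma=\delta$, and $Cr$ in place of $r$.
\end{co}

\subsection{Comparison with existing results}

The only earlier proof of Theorem~\ref{thm:main} that we know of is in
Section~S6 of \citet{zt}. We keep three of its ingredients: the
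splitting of $\M Y$ along $\M U$ and its orthogonal complement, the
estimates for $\sigma_k(\M Y)$ and $\|\M G\|$, and the expansion of
the difference of projections in Eq.~\eqref{eq:proj}. The three terms
of our Eq.~\eqref{eq:identity} play the roles of their
$\M T_1,\M T_2,\M T_3$. The remaining steps are replaced as follows.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.17\textwidth}p{0.42\textwidth}p{0.31\textwidth}}
\hline
Step & \citet{zt} & This paper\\
\hline
$\sin\Theta$ bound & Wedin's theorem & The identity $\M S=\M Z\M K$ in
Eq.~\eqref{eq:S}\\
Term in $\zeta^{\tg}$ & SVDs of the signal part and of $\M G^\T\M V$,
then Bernstein's inequality for sub-exponential sums & The scalar
normal tail\\
Term in $\zeta^{3\tg}$ & Alignment of right singular vectors, then
Theorem~1 of \citet{cz} with a case distinction & The one-line estimate
in Eq.~\eqref{eq:K2}\\
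Entrywise bound & A second three-term expansion, bounded term by term &
The same inequality, applied to the columns of $\M M$\\
\hline
\end{tabular}
\end{center}

The devices we use have precedents. Conditioning on the leading block
of a Gaussian sketch is central to \citet[Section~10]{hmt}. For a
block triangular matrix, it is known from the analysis of
rank-revealing decompositions that the singular subspace on one side
is more accurate than that on the other \citep{ms,fb};
Eq.~\eqref{eq:K2} is an instance of this effect. \citet{lw} derive
one-sided bounds of the type in \citet{cz} from exact formulas for the
singular vectors, and obtain $\ell_{\twoinf}$ bounds under additive
iid Gaussian noise and a gap condition. The quadratic bound for
alignment by the polar factor is standard; see e.g., \citet{ctp}. Our
contribution is the observation that the sketch can be triangularized
at no probabilistic cost, and that Theorem~\ref{thm:main} then follows
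directly.

Other row-wise results concern different settings. \citet{cbd} treat
subspace iteration from a given starting point, under an additional
assumption on the trailing part of the matrix. \citet{pp} bound the
errors of RSVD leverage scores by the largest principal angle. For
non-Gaussian sketches, \citet{sm} give normwise bounds on the low-rank
approximation error.

\section{Proofs for Section~\ref{sec:thm}}\label{sec:proofs}

\subsection{Preliminaries}

Let $\M O\in\OO_{\sk}$ be the orthogonal factor in a full QR
decomposition of the $\sk\times k$ matrix $\M Y^\T\M U$, computed by a
fixed rule such as Householder's. Then $\M O$ is a function of
$\M U^\T\M Y$ alone, and the last $\sk-k$ columns of $\M U^\T\M Y\M O$
are zero. Define
\[
\M Z=(\M I-\M U\M U^\T)\M Y\M O=[\M Z_1,\ \M Z_2],
\]
where $\M Z_1$ has $k$ columns. By the choice of $\M O$, \emph{the
last $\sk-k$ columns of $\M Y\M O$ are exactly $\M Z_2$}.

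We quote one result for the proofs of the two theorems
\citep[Theorem~II.13]{ds}. If $\bm\Gamma$ is a $p\times q$ matrix with
iid $\mathcal N(0,1)$ entries, $p\ge q$ and $t>0$, then
\begin{equation}\label{eq:ds}
\p\bigl(\|\bm\Gamma\|\ge p^{1/2}+q^{1/2}+t\bigr)\le e^{-t^2/2},\qquad
\p\bigl(\sigma_q(\bm\Gamma)\le p^{1/2}-q^{1/2}-t\bigr)\le e^{-t^2/2}.
\end{equation}

\subsection{Technical lemmas}

The first lemma is deterministic.

\begin{lemma}\label{lm:det}
Suppose that $\sigma_k(\M Y)\ge s>0$ and $\|\M Z\|\le\epsilon s$. Then
$\ui{\sin\Theta(\M U_g,\M U)}\le\ui{\M Z}/s$. Moreover, there is a
$\M Q\in\OO_k$ such that $\M R=\M U_g-\M U\M Q$ satisfies
$\|\M R\|\le\sqrt2\,\|\sin\Theta(\M U_g,\M U)\|$ and
\begin{equation}\label{eq:det}
\|\bm a^\T\M R\|\le\frac{\|\bm a^\T\M Z_1\|}{s}
+\epsilon^2\|\bm a^\T\M U\|
+\frac{\epsilon^2\|\bm a^\T\M Z_2\|}{s}
\qquad\text{for all }\bm a\in\RR^m.
\end{equation}
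\end{lemma}

\begin{proof}
We have $\M Y\M Y^\T\M U_g=\M U_g\M D^2$, where $\M D$ is diagonal
with diagonal entries at least $s$. Hence
$\M K=(\M Y\M O)^\T\M U_g\M D^{-2}$ satisfies $\M Y\M O\M K=\M U_g$
and $\M K^\T\M K=\M D^{-2}$, so that
\begin{equation}\label{eq:S}
\M S:=(\M I-\M U\M U^\T)\M U_g=\M Z\M K,\qquad\|\M K\|\le1/s.
\end{equation}
This proves the $\sin\Theta$ bound and gives $\|\M S\|\le\epsilon$.
Split $\M K$ into its first $k$ rows $\M K_1$ and the remaining rows
$\M K_2$. The last columns of $\M Y\M O$ are $\M Z_2$, and
$\M Z_2^\T\M U=\M 0$. Therefore
\begin{equation}\label{eq:K2}
\|\M K_2\|=\|\M Z_2^\T\M U_g\M D^{-2}\|=\|\M Z_2^\T\M S\M D^{-2}\|
\le\epsilon^2/s.
\end{equation}

Take a polar decomposition $\M U^\T\M U_g=\M Q\M H$, with
$\M Q\in\OO_k$ and $\M H\succeq\M 0$. Then
$\M H^2=\M I-\M S^\T\M S$, so the eigenvalues of $\M H$ lie in $[0,1]$
and $\M 0\preceq\M I-\M H\preceq\M I-\M H^2=\M S^\T\M S$. The bound on
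$\|\M R\|$ follows because $\M R^\T\M R=2(\M I-\M H)$. Finally,
$\M U_g=\M S+\M U\M Q\M H$ gives
\begin{equation}\label{eq:identity}
\M R=\M Z_1\M K_1+\M Z_2\M K_2-\M U\M Q(\M I-\M H).
\end{equation}
Multiplying by $\bm a^\T$ and using $\|\M K_1\|\le1/s$,
Eq.~\eqref{eq:K2} and $\|\M I-\M H\|\le\epsilon^2$, we obtain
Eq.~\eqref{eq:det}.
\end{proof}

For the Gaussian sketch we take
\[
s=\cg\sk^{1/2}\sigma_k^{\tg},\qquad
\epsilon=3n^{1/2}\sigma_{k+1}^{\tg}/s,\qquad
\mathcal E=\bigl\{\sigma_k(\M Y)\ge s,\ \|\M G\|\le3n^{1/2}\bigr\}.
\]

\begin{lemma}\label{lm:prob}
Under Eq.~\eqref{eq:sk} we have
$\p(\mathcal E)\ge1-\vartheta-e^{-n/2}$. Moreover, for any fixed
$\bm a\in\RR^m$ with $\|\bm a\|\le1$ and any $\delta\in(0,1)$,
\begin{equation}\label{eq:tail}
\|\bm a^\T\M Z\|_{\max}\le t_\delta:=\sigma_{k+1}^{\tg}(2\log\delta^{-1})^{1/2}
\end{equation}
with probability at least $1-2\sk\delta$.
\end{lemma}

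\begin{proof}
The columns of $\M Y$ are iid centered Gaussian vectors with covariance
\begin{equation}\label{eq:cov}
\M N\M N^\T=\M U\Sig^{2\tg}\M U^\T+\M U_\perp\Sig_\perp^{2\tg}\M U_\perp^\T.
\end{equation}
Thus the $k\times\sk$ matrix $\M A=\Sig^{-\tg}\M U^\T\M Y$ has iid
$\mathcal N(0,1)$ entries and is independent of
$(\M I-\M U\M U^\T)\M Y$. By Eq.~\eqref{eq:ds} and Eq.~\eqref{eq:sk},
the bound $\sigma_k(\M A)\ge\cg\sk^{1/2}$ fails with probability at
most $\vartheta$, and $\|\M G\|\le3n^{1/2}$ fails with probability at
most $e^{-n/2}$. The first claim follows since
$\sigma_k(\M Y)\ge\sigma_k(\M U^\T\M Y)\ge\sigma_k^{\tg}\,\sigma_k(\M A)$.

The row vector $\bm a^\T(\M I-\M U\M U^\T)\M Y$ has law
$\mathcal N(\bm0,\tau^2\M I)$, where
$\tau=\|\Sig_\perp^{\tg}\M U_\perp^\T\bm a\|\le\sigma_{k+1}^{\tg}$. It
is independent of $\M O$, which is a function of $\M A$. By rotation
invariance, $\bm a^\T\M Z$ has the same law. Each of its $\sk$ entries
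therefore exceeds $t_\delta$ in modulus with probability at most
$2\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:l2}}

We have $\M Z=(\M I-\M U\M U^\T)\M N\M G\M O$. By Eq.~\eqref{eq:cov},
$(\M I-\M U\M U^\T)\M N$ has the same non-zero singular values as
$\Sig_\perp^{\tg}$, so
$\ui{\M Z}\le\ui{\Sig_\perp^{\tg}}\,\|\M G\|$. On $\mathcal E$ this
gives $\ui{\M Z}\le3n^{1/2}\ui{\Sig_\perp^{\tg}}$, and in particular
$\|\M Z\|\le\epsilon s$. Hence Lemma~\ref{lm:det} applies on
$\mathcal E$, and its first two conclusions are the stated bounds.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

We work on $\mathcal E$, with $\M Q$ and $\M R$ as in
Lemma~\ref{lm:det}. For any $\bm a$ that satisfies
Eq.~\eqref{eq:tail}, Eq.~\eqref{eq:det} gives
\begin{equation}\label{eq:dir}
\|\bm a^\T\M R\|\le\frac{k^{1/2}t_\delta}{s}
+\epsilon^2\|\bm a^\T\M U\|+\frac{\epsilon^2\sk^{1/2}t_\delta}{s}
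=r\bigl(\|\bm a^\T\M U\|,\delta\bigr).
\end{equation}

\paragraph{Bounding $d_{\twoinf}(\M U_g,\M U)$.}
Take $\bm a=\bm e_1,\dots,\bm e_m$. By Lemma~\ref{lm:prob}, after
discarding an event of probability at most $2m\sk\delta$ we have
$\|\bm e_i^\T\M R\|\le r_{\twoinf}$ for all $i$. This proves
Eq.~\eqref{eq:row}.

\paragraph{Bounding the entrywise error.}
Take also $\bm a_j=\M M\bm e_j/\sigma_1$ for $j=1,\dots,n$, with
$\gamma$ in place of $\delta$. These vectors satisfy $\|\bm a_j\|\le1$
and $\|\bm a_j^\T\M U\|=\|\bm e_j^\T\M V\Sig\|/\sigma_1\le\|\M V\|_{\twoinf}$.
After discarding a further event of probability at most
$2n\sk\gamma$, we thus have $\|\bm a_j^\T\M R\|\le\tilde r_{\twoinf}$
for all $j$. Since $\M U_g=\M R+\M U\M Q$, the $(i,j)$ entry of
$(\M U_g\M U_g^\T-\M U\M U^\T)\M M$ equals
\begin{equation}\label{eq:proj}
\sigma_1\,\bm e_i^\T\bigl\{\M R\M R^\T+\M U\M Q\M R^\T
+\M R(\M U\M Q)^\T\bigr\}\bm a_j.
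\end{equation}
The Cauchy--Schwarz inequality, applied to each of the three terms,
proves Eq.~\eqref{eq:max}.
\qed

\subsection{Proof of Corollary~\ref{co:sub}}

Here $\lesssim$ hides constants that depend only on $\kappa$. We use
the covariance estimate of \citet[Theorem~4.6.1 and
Eq.~(4.22)]{vershynin}, applied to the rows of $\M G^\T\M B$. It
provides a constant $C_0=C_0(\kappa)$ such that, for any fixed
$\M B\in\OO_{n\times d}$ and $t\ge0$,
\begin{equation}\label{eq:sub}
\|\sk^{-1}\M B^\T\M G\M G^\T\M B-\M I\|\le\max\{\eta,\eta^2\},\qquad
\eta=C_0(d^{1/2}+t)\sk^{-1/2},
\end{equation}
with probability at least $1-2e^{-t^2}$. The choice $\M B=\M I_n$ and
$t=n^{1/2}$ gives $\|\M G\|\lesssim n^{1/2}$, and hence
$\|\M Z\|\lesssim\epsilon s$. In the remaining applications we take
$t=(\log\delta^{-1})^{1/2}$ and $d\le k+1$, so that $\eta\le1/2$ once
$C$ is large enough.

By Eq.~\eqref{eq:cov}, $\M W=\M N^\T\M U\Sig^{-\tg}$ has orthonormal
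columns, and $\M A=\Sig^{-\tg}\M U^\T\M Y=\M W^\T\M G$. The choice
$\M B=\M W$ gives $\sigma_k(\M A)\ge\sk^{1/2}/2$, and hence
$\sigma_k(\M Y)\ge s$.

Let $\bm a$ be one of the $m+n$ vectors used in
Section~\ref{sec:pfmain}, and put
$\bm b=\M N^\T(\M I-\M U\M U^\T)\bm a$. Then $\M W^\T\bm b=\bm0$,
$\|\bm b\|\le\sigma_{k+1}^{\tg}$ and $\bm a^\T\M Z=\bm b^\T\M G\M O$.
We have $\M A\M O=[\M A_1,\ \M 0]$ with $\M A_1$ square, so
$\bm a^\T\M Z_1\M A_1^\T=\bm b^\T\M G\M G^\T\M W$. Now
Eq.~\eqref{eq:sub} with $\M B=[\M W,\ \bm b/\|\bm b\|]$, together with
$\delta<1/2$, gives
\[
\|\bm a^\T\M Z_1\|\le\frac{\eta\sk\|\bm b\|}{\sigma_k(\M A)}
\lesssim k^{1/2}t_\delta,\qquad
\|\bm a^\T\M Z_2\|\le\|\bm b^\T\M G\|\le(2\sk)^{1/2}\|\bm b\|
\lesssim\sk^{1/2}t_\delta.
\]
These bounds are trivial if $\bm b=\bm0$. Lemma~\ref{lm:det} therefore
yields Eq.~\eqref{eq:dir} up to a constant factor, and we conclude as
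in Section~\ref{sec:pfmain}. The failure probabilities sum to at most
$2e^{-n}+2(m+n+1)\delta$.
\qed

\begin{thebibliography}{99}

\bibitem[Cai and Zhang(2018)]{cz}
Cai, T.~T. and A.~Zhang (2018).
Rate-optimal perturbation bounds for singular subspaces with
applications to high-dimensional statistics.
\emph{Annals of Statistics} 46, 60--89.

\bibitem[Cape et~al.(2019)]{ctp}
Cape, J., M.~Tang, and C.~E. Priebe (2019).
The two-to-infinity norm and singular subspace geometry with
applications to high-dimensional statistics.
\emph{Annals of Statistics} 47, 2405--2439.

\bibitem[Charisopoulos et~al.(2020)]{cbd}
Charisopoulos, V., A.~R. Benson, and A.~Damle (2020).
Entrywise convergence of iterative methods for eigenproblems.
\emph{Advances in Neural Information Processing Systems} 33.

\bibitem[Davidson and Szarek(2001)]{ds}
Davidson, K.~R. and S.~J. Szarek (2001).
Local operator theory, random matrices and Banach spaces.
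In \emph{Handbook of the Geometry of Banach Spaces}, Volume~1,
317--366. North-Holland.

\bibitem[Dong et~al.(2022)]{dmn}
Dong, Y., P.-G. Martinsson, and Y.~Nakatsukasa (2022).
Efficient bounds and estimates for canonical angles in randomized
subspace approximations. arXiv:2211.04676.

\bibitem[Fierro and Bunch(1995)]{fb}
Fierro, R.~D. and J.~R. Bunch (1995).
Bounding the subspaces from rank revealing two-sided orthogonal
decompositions.
\emph{SIAM Journal on Matrix Analysis and Applications} 16, 743--759.

\bibitem[Halko et~al.(2011)]{hmt}
Halko, N., P.-G. Martinsson, and J.~A. Tropp (2011).
Finding structure with randomness: Probabilistic algorithms for
constructing approximate matrix decompositions.
\emph{SIAM Review} 53, 217--288.

\bibitem[Lyu and Wang(2020)]{lw}
Lyu, H. and R.~Wang (2020).
An exact $\sin\Theta$ formula for matrix perturbation analysis and its
applications. arXiv:2011.07669.

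\bibitem[Mathias and Stewart(1993)]{ms}
Mathias, R. and G.~W. Stewart (1993).
A block QR algorithm and the singular value decomposition.
\emph{Linear Algebra and its Applications} 182, 91--100.

\bibitem[Palitta and Portaro(2026)]{pp}
Palitta, D. and S.~Portaro (2026).
Reliable randomized estimators for leverage scores, matrix coherence,
and Lewis weights. arXiv:2612.03630.

\bibitem[Saibaba(2019)]{saibaba}
Saibaba, A.~K. (2019).
Randomized subspace iteration: Analysis of canonical angles and
unitarily invariant norms.
\emph{SIAM Journal on Matrix Analysis and Applications} 40, 23--48.

\bibitem[Saibaba and Miedlar(2023)]{sm}
Saibaba, A.~K. and A.~Miedlar (2023).
Randomized low-rank approximations beyond Gaussian random matrices.
arXiv:2308.05814.

\bibitem[Vershynin(2018)]{vershynin}
Vershynin, R. (2018).
\emph{High-Dimensional Probability: An Introduction with Applications
in Data Science} (first edition). Cambridge University Press.

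\bibitem[Zhang and Tang(2022)]{zt}
Zhang, Y. and M.~Tang (2022).
Perturbation analysis of randomized SVD and its applications to
statistics. arXiv:2203.10262. Numbering refers to the revised version
with this title.

\end{thebibliography}

\end{document}
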